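# M-Theory Dynamics On Abelian Quotients Of A $G_2$ Cone

Claude

*Autonomous unpublished manuscript*

We study M-theory on the $G_2$ cone over $(\mathbf S^3\times\mathbf S^3)/\Gamma$, using its dual description by a fivebrane. For every finite $\Gamma\subset U(1)\times U(1)$, we extend the quantum curve of Atiyah and Witten to branches with any number of massless photons. We prove that each branch is a curve joining two kinds of semiclassical limit, and we compute the exact number of vacua with $g$ photons as a sum over convex lattice paths. The straight path gives the vacua of a gauge theory with Wilson lines. The bent paths supply the vacua that were missing in a counting puzzle raised by Friedmann. For any freely acting finite subgroup of the full maximal torus, the branch without photons is rational and the branches with one photon are modular curves.

## 1. Introduction

A conical singularity can often be deformed in several ways, and one wants to know which of the resulting spacetimes are connected quantum mechanically. For $G_2$ holonomy, the basic example is the cone over $\mathbf S^3\times\mathbf S^3$, with its three smoothings $X_1,X_2,X_3$ [1]. Building on [2], Atiyah and Witten [3] showed that these are three limits of one rational curve of theories. They also found the curve after dividing by a finite subgroup of one factor of the symmetry group $SU(2)^3$. Their method was to list the classical limits and reconstruct certain holomorphic observables from their zeroes and poles.

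When the group acts on more than one factor, the gauge fields live on lens spaces, and Wilson lines can leave $U(1)$ factors unbroken. Friedmann [4] and Ita, Oz and Sakai [5] studied such quotients. Friedmann described the branch without photons, assuming that it has genus zero. On the other branches she found that, once gaugino condensation is included, the numbers of zeroes and poles do not match.

For $\mathbf Z_2\times\mathbf Z_q$, where there is at most one photon, Hosomichi and Page [6] found additional classical limits and obtained the branch structure by mirror symmetry. Theirs is the closest previous result. Asymptotically conical metrics for the additional limits were constructed by Foscolo, Haskins and Nordström [7]. Acharya, Foscolo, Najjar and Svanes [8] studied many more two-factor quotients at the classical level, and left open whether further branches exist. We know of no previous determination of a quantum branch with two or more photons.

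Here we treat every finite $\Gamma\subset U(1)\times U(1)$ and every number $g$ of photons. Let $V_g$ be the number of vacua with $g$ photons at a generic value of the observable $\eta_3$ of [3]. Our main formula is

$$
\sum_g V_g\,z^{g+1}=\sum_{\rm paths}\ \prod_{{\rm edges}\ j}[t^{n_j}]\left(1+\frac{z\,t}{(1-t)^2}\right)^{d_j}.\tag{1.1}
$$

The sum runs over a finite set of convex lattice paths determined by $\Gamma$. The integers $n_j,d_j$ are read off from the edges, and $[t^n]$ extracts a coefficient.

We make one physical assumption: that the known duality between these backgrounds and a fivebrane [9,10] is exact for holomorphic quantities. It defines a problem in algebraic geometry, and our statements about that problem are proved. The list of classical limits and the genus of a branch, which had to be supplied or assumed in [3,4], are not inputs.

In section 2, we set up the problem. In section 3, we solve it for $g\le1$, allowing $\Gamma$ to act on all three factors. Section 4 contains the proof of (1.1). In section 5, we compare the answer with gauge theory and with the metrics of [7], and resolve the puzzle of [4].

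## 2. The Cone And Its Dual Description

### 2.1. Classical Geometry

Write $Y=\mathbf S^3\times\mathbf S^3$ as the space of triples $(g_1,g_2,g_3)\in SU(2)^3$ modulo simultaneous right multiplication. The manifold $X_i$ is obtained by filling in the $i$-th factor, and $D_i\subset Y$ is the three-sphere swept out by $g_i$.

The torus $T=U(1)^3/\mathbf Z_2$ acts on $g_i$ from the left by ${\rm diag}(e^{2\pi i\theta_i},e^{-2\pi i\theta_i})$. In the coordinates $\theta_i$, its lattice $\Lambda_0$ is generated by

$$
v_0=\tfrac12(1,1,1),\quad v_1=\tfrac12(1,-1,-1),\quad v_2=\tfrac12(-1,1,-1),\quad v_3=\tfrac12(-1,-1,1).\tag{2.1}
$$

These sum to zero, and $e_i=v_0+v_i$ are the coordinate vectors. An element of $T$ has a fixed point in $Y$ exactly when its three components are conjugate, that is, when it lies on one of the four circles generated by the $v_A$.

A finite subgroup of $T$ has the form $\Gamma=\Lambda/\Lambda_0$ for a lattice $\Lambda$. We write $N$ for its order and assume that it acts freely on $Y$.

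A $G_2$ space with this torus symmetry is fibered by three-tori over a four-dimensional base. The fibers degenerate along a graph, and an edge on which the circle $v$ collapses is a straight line in the direction $v$ [9,6,11]. For a space asymptotic to the cone over $Y/\Gamma$, the graph has four external legs, in the directions $v_A$.

### 2.2. Relation To A Fivebrane

M-theory on a three-torus has a duality that exchanges a Kaluza-Klein monopole whose circle is $v\in\Lambda$ with a fivebrane wrapped on $v$. It also exchanges a membrane wrapped on $v\wedge v'$ with the momentum $\det_\Lambda(v,v',\cdot)\in\Lambda^*$.

Applied fiberwise, as in [9,10], this replaces the geometry by a fivebrane on a holomorphic curve in $\Lambda\otimes\mathbf C^*$, with one cylindrical end for each leg. A curve of genus $g$ gives $g$ photons, whose couplings are its period matrix [12].

We write $x^v\in\Lambda\otimes\mathbf C^*$ for the point determined by $x\in\mathbf C^*$ and $v\in\Lambda$. We write $\iota^m\in\mathbf C^*$ for the value of a character $m\in\Lambda^*$ at a point $\iota$.

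A vacuum is then a compact Riemann surface $\Sigma$ with four distinct points $P_A$, together with a map $\iota$ from their complement to $\Lambda\otimes\mathbf C^*$, such that

$$
{\rm div}(\iota^m)=-\sum_A\langle m,v_A\rangle P_A\qquad{\rm for\ all}\ m\in\Lambda^*.\tag{2.2}
$$

The surface is connected, because no proper subset of the $v_A$ sums to zero. Translations of $\iota$ only change the origin of coordinates, and we divide by them. So we define

$$
\mathcal N_g=\Big\{(\Sigma;P_0,\dots,P_3)\in\mathcal M_{g,4}\ :\ \sum_A\langle m,v_A\rangle P_A\ \text{is principal for all}\ m\in\Lambda^*\Big\}.\tag{2.3}
$$

This algebraic variety is the parameter space of vacua with $g$ photons. We call its irreducible components branches.

### 2.3. Holomorphic Observables

Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. The sphere $D_i$ is homologous to the sphere on which $g_j=1$ and $g_k$ is a Weyl reflection. The latter is fibered by the two-torus $v_j\wedge v_k$ over an interval running from leg $j$ to leg $k$.

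A membrane wrapped on this sphere is therefore dual to the exchange between these two legs of the momentum $m_i=N(\theta_j+\theta_k)$. Its amplitude is

$$
\eta_i=\frac{f_i(P_j)}{f_i(P_k)},\qquad f_i=\iota^{m_i},\qquad {\rm div}f_i=N(P_i-P_0).\tag{2.4}
$$

These are the observables of [3] for the images of the $D_i$ in $Y/\Gamma$. Semiclassically, $\log|\eta_i|$ is proportional to the period of the $G_2$ three-form on $D_i$. The $\eta_i$ are regular and nowhere zero on $\mathcal N_g$.

*The Anomaly*

In [3], a membrane anomaly produces a sign in the relation among the $\eta_i$. The same sign follows from (2.4) on every branch.

Normalize the $f_i$ to have equal leading coefficients at $P_0$. The Weil pairing of the $N$-torsion classes $P_i-P_0$ and $P_j-P_0$ is then $(-1)^Nf_i(P_j)/f_j(P_i)$, up to a convention of inversion [13].

These classes generate a quotient of $\Lambda_0^*/\Lambda^*$, whose order divides $N$. The pairing is trivial on such a group. Indeed, generators of two distinct cyclic factors, of orders $n$ and $n'$, are $N/n$ and $N/n'$ times $N$-torsion classes, and $N$ divides $N^2/nn'$. Thus $f_i(P_j)/f_j(P_i)=(-1)^N$. Multiplying over the three pairs gives

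$$
\eta_1\eta_2\eta_3=(-1)^N.\tag{2.5}
$$

## 3. Branches With At Most One Photon

### 3.1. Genus Zero

On a sphere, every divisor of degree zero is principal. Hence $\mathcal N_0=\mathcal M_{0,4}$ for every $\Gamma$. With $P_0=\infty$ and $\lambda=(P_2-P_1)/(P_3-P_1)$, we find

$$
\eta_1=\lambda^N,\qquad \eta_2=\Big(\frac{\lambda-1}{\lambda}\Big)^N,\qquad\eta_3=(1-\lambda)^{-N}.\tag{3.1}
$$

For $\mathbf Z_N$ acting on the first factor, this is the $SU(N)$ curve of [3], including its signs. (The variable called $\eta_1$ there is our $\lambda$.) For $\mathbf Z_p\times\mathbf Z_q\times\mathbf Z_r$, it gives the rationality that was assumed in [4].

### 3.2. Modular Curves

Identify $\Lambda_0^*$ with the divisors of degree zero supported on the four points. A point of $\mathcal N_1$ is then an elliptic curve $E$, with origin $P_0$, and a homomorphism $\Lambda_0^*/\Lambda^*\to E$ that kills no difference $P_A-P_B$.

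Sorting the homomorphisms by their kernels, we see that $\mathcal N_1$ is a disjoint union of modular curves. They parametrize embeddings into $E$ of those quotients of $\Lambda_0^*/\Lambda^*$ in which all the differences survive.

For example, take $\Gamma=\mathbf Z_p\times\mathbf Z_q\times\mathbf Z_r$ with pairwise coprime orders. The quotients are the groups $\mathbf Z_n$ with $n\mid pqr$. The differences are the characters $\pm\theta_j\pm\theta_k$, so they all survive exactly when at least two of the three factors have nontrivial image. Hence

$$
\mathcal N_1=\bigsqcup_{n\mid pqr,\ \ n\nmid p,\ n\nmid q,\ n\nmid r}Y_1(n),\tag{3.2}
$$

where $Y_1(n)$ classifies elliptic curves with a point of order $n$. A branch therefore need not be rational. For $\mathbf Z_3\times\mathbf Z_5$, it is $Y_1(15)$, which has genus one.

To compute the observables, let $\tau$ be the modulus of $E$, which is the photon coupling, and write $P_i=\alpha_i\tau+\beta_i$. With $\vartheta$ the odd theta function, $f_i(\xi)=\big(\vartheta(\xi-P_i)/\vartheta(\xi)\big)^Ne^{-2\pi iN\alpha_i\xi}$. So

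$$
\eta_i=\left(\frac{\vartheta(P_j-P_i)\,\vartheta(P_k)}{\vartheta(P_j)\,\vartheta(P_k-P_i)}\right)^Ne^{-2\pi iN\alpha_i(P_j-P_k)}.\tag{3.3}
$$

Let $B(\alpha)=(\{\alpha\}-\frac12)^2$, where $\{\alpha\}$ is the fractional part. As $\tau\to i\infty$, the product formula gives $|\vartheta(\alpha\tau+\beta)|\asymp|e^{2\pi i\tau}|^{(B(\alpha)-\alpha^2)/2}$ for any nonzero point of $E$. The $\alpha^2$ terms cancel the exponential in (3.3). At a cusp of width $w$, we get

$$
{\rm ord}\,\eta_i=\frac{Nw}{2}\big[B(\alpha_j-\alpha_i)+B(\alpha_k)-B(\alpha_j)-B(\alpha_k-\alpha_i)\big].\tag{3.4}
$$

This will give an independent check of (1.1). For $\mathbf Z_2\times\mathbf Z_q$, the one-photon branches were already analyzed in [6].

## 4. Quantum Parameter Space For Any Number Of Photons

### 4.1. Statement Of The Result

Now let $\Gamma$ be any finite subgroup of the first two $U(1)$ factors. It automatically acts freely. We have $\Gamma=L/\mathbf Z^2$ and $\Lambda=L\oplus\mathbf Zv_1$, where $L$ is a lattice in the plane $\theta_3=0$. We normalize the determinant on this plane to be unimodular on $L$, so that $\det(e_1,e_2)=N$. Set

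$$
a=(-1,1),\qquad b=(1,1).
$$

An *admissible path* is the graph of a convex piecewise linear function from $w_0=a$ to $w_r=b$, whose corners $w_1,\dots,w_{r-1}$ lie in $a+2L$ and obey $\theta_2>|\theta_1|$. The straight path, with $r=1$, is included. For each edge, write

$$
w_j-w_{j-1}=2n_ju_j,\qquad d_j=\det(u_j,w_{j-1})=\det(u_j,w_j),\tag{4.1}
$$

with $u_j$ primitive in $L$ and $n_j>0$. Each edge has slope strictly between $-1$ and $1$, so its line passes above the origin and $d_j>0$.

Let $V_g$ be the number of points of $\mathcal N_g$ at which $\eta_3$ takes a given generic value. A pointed curve is counted with weight $1/|{\rm Aut}|$. We will see that all weights are $1$ if $a$ is primitive in $L$, as it is for $\mathbf Z_p\times\mathbf Z_q$ with $p,q$ coprime.

We will prove the following.

*(A) The space $\mathcal N_g$ is empty for large $g$. Every branch has dimension one, and $\eta_3$ is nonconstant on it.*

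*(B) The numbers $V_g$ are given by (1.1), summed over admissible paths.*

*(C) As $\eta_3\to\infty$, every vacuum is associated with one admissible path, and each path accounts for exactly the vacua in its term of (1.1). For these vacua,*

$$
\frac{\log|\eta_1|}{\log|\eta_3|}\ \longrightarrow\ -\frac12\sum_{j=1}^{r-1}\big(N-\det(e_1,w_j)\big)\frac{\det(u_j,u_{j+1})}{d_jd_{j+1}}.\tag{4.2}
$$

Exchanging $\theta_1$ and $\theta_2$ exchanges $P_1$ and $P_2$ and inverts $\eta_3$. So the limits $\eta_3\to0$ are described by the admissible paths of the reflected lattice. By (A), $\eta_3$ has a pole and a zero on the compactification of each branch. *Every branch thus interpolates, at fixed $g$, between limits of the two kinds.*

### 4.2. A Double Cover

The character $2\theta_3$ belongs to $\Lambda^*$, and $x=\iota^{2\theta_3}$ has divisor $P_1+P_2-P_0-P_3$. So $\Sigma$ is a double cover of the $x$-line, with $2g+2$ branch points in $\mathbf C^*$. Let $\sigma$ exchange the sheets, and define

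$$
\Phi=\iota/(\iota\circ\sigma).
$$

This takes values in $L\otimes\mathbf C^*$ and obeys

$$
\Phi\circ\sigma=\Phi^{-1},\qquad\Phi=1\ \text{at the branch points},\qquad\Phi\sim Kx^a\ \text{at}\ P_1,\qquad\Phi\sim K'x^b\ \text{at}\ P_0,\tag{4.3}
$$

for some constants $K,K'$. We call a connected double cover with such a map a *solution*. For $m\in L^*$, the function

$$
H_m=\Phi^m+\Phi^{-m}
$$

is a Laurent polynomial in $x$, nonconstant if $m\ne0$.

Conversely, every solution gives a point of $\mathcal N_g$. The function $H_m+2=(1+\Phi^m)^2/\Phi^m$ does not vanish at a branch point, so its zeroes in $\mathbf C^*$ have even order. Its order at $x=0$ is congruent to $\langle m,a\rangle$ mod 2. Hence $\Phi^mx^{-\langle m,a\rangle}$ is the square of a meromorphic function on $\Sigma$. Applying this to a basis of $L^*$, we can write $\Phi x^{-a}=y^2$. Then $\iota=y\,x^{-v_1}$ obeys (2.2) and gives back $\Phi$.

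Thus $\mathcal N_g$ is the space of solutions modulo rescaling of $x$.

The observables are easily expressed in these terms. On $L$, we have $m_3=\det(\cdot,a)$ and $m_1=\det(e_1,\cdot)$. Also $f_i/(f_i\circ\sigma)=\Phi^{m_i}$, while $f_1\cdot(f_1\circ\sigma)$ is a constant times $x^N$. It follows that

$$
\eta_3=K^{\det(\cdot,a)},\qquad\eta_1^2=(K'/K)^{\det(e_1,\cdot)}.\tag{4.4}
$$

### 4.3. Every Branch Is A Curve

Fix $m\neq0$. Every branch point is a zero of $H_m-2$, whose pole orders are fixed by (4.3). This bounds $g$.

Modulo rescaling, the branch points depend on $2g+1$ parameters. The two remaining generators of $\Lambda^*$ each impose $g$ equations, namely the vanishing of a point of the Jacobian. So every branch has dimension at least one.

To finish the proof of (A), it suffices to show that $\eta_3$ cannot be constant along any curve in $\mathcal N_g$. We use a device familiar from Whitham deformations [14].

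Suppose that $\eta_3$ is constant in a holomorphic family of solutions with parameter $\epsilon$. Pull back the invariant two-form of $L\otimes\mathbf C^*$ to the total space of the family. The result is $d\epsilon\wedge\psi$, where

$$
\psi=\det(\partial_\epsilon\log\Phi,\ \partial_x\log\Phi)\,dx.
$$

By construction, $\psi$ is a $\sigma$-invariant one-form on $\Sigma$, holomorphic except for at most simple poles at the $P_A$. It is therefore a multiple of $dx/x$. Its residue at $P_1$ is $\det(\partial_\epsilon\log K,a)=\partial_\epsilon\log\eta_3=0$. So $\psi=0$.

The map from the total space to $L\otimes\mathbf C^*$ thus has rank one. The curves $\Phi(\Sigma)$ for nearby $\epsilon$ share an arc, and so they are all the same algebraic curve $Z$.

The punctured $x$-line maps onto the normalization of the quotient of $Z$ by inversion. Only $x=0$ and $x=\infty$ go to infinity, and they go to different ends, since $a$ and $b$ are not proportional. The normalization is therefore $\mathbf C^*$, and the map is $x\mapsto\lambda x^k$, with $k$ fixed by the pole orders.

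So the $H_m$ change with $\epsilon$ only by a common rescaling of $x$. They determine the solution, and the family is constant in $\mathcal N_g$. This proves (A).

*Fixing The Scale*

Let $\kappa$ be the largest integer such that $a/\kappa\in L$. Choose $\gamma_0\in L$ with $\det(\gamma_0,a)=\kappa$, and impose

$$
K=\epsilon^{-\gamma_0},\qquad\text{so that}\qquad\eta_3=\epsilon^{-\kappa}.\tag{4.5}
$$

We claim that $V_g$ is the number of genus $g$ solutions obeying (4.5), for generic $\epsilon$.

Rescaling $x$ multiplies $K$ by $\lambda^a$. The values of $K$ with given $\eta_3$ form $\kappa$ orbits, represented by (4.5) with the $\kappa$ choices of $\epsilon$. For each choice, the $\kappa$-th roots of unity still act on the solutions. The orbits of this action are points of $\mathcal N_g$, and the stabilizers are their automorphism groups. Each choice of $\epsilon$ thus contributes $1/\kappa$ times the number of solutions, which proves the claim.

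### 4.4. How A Solution Degenerates

By (A), there are finitely many solutions of (4.5) for each $\epsilon$. They depend algebraically on $\epsilon$, so for small $\epsilon>0$ they are given by convergent Puiseux series. Fix one such series. Its branch points have moduli of order $\epsilon^{-s}$ for finitely many rational exponents $s_1<\dots<s_r$.

We will show that the branch points come together in pairs, and that the solution determines an admissible path. We work outward from $x=0$, on the sheet containing $P_1$.

The inductive hypothesis concerns the annulus free of branch points just inside the scale $s_j$. We suppose that the cover splits there, and that on our sheet $\Phi$ has winding vector $w_{j-1}\in L$. We also suppose that the mean of $\log|\Phi|$ on the circle $|x|=\epsilon^{-s}$ is $\gamma(s)\log(1/\epsilon)+O(1)$, where $\gamma$ is a rational affine function with

$$
\gamma'=w_{j-1},\qquad\det(\gamma,\gamma')=\kappa.\tag{4.6}
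$$

For $j=1$, this holds with $\gamma(s)=\gamma_0+sa$.

Since $\gamma(s_j)\neq0$, we can write $\gamma(s_j)=\rho_ju_j$, with $\rho_j>0$ and $u_j$ primitive. Then

$$
d_j:=\det(u_j,w_{j-1})=\kappa/\rho_j>0.\tag{4.7}
$$

Let $m=\det(u_j,\cdot)$, and choose $m'\in L^*$ with $\langle m',u_j\rangle=1$. These form a basis of $L^*$.

Put $x=\epsilon^{-s_j}\xi$. For any nonzero $\mu\in L^*$, we have $H_\mu=\epsilon^{-k_\mu}(\hat H_\mu(\xi)+o(1))$, with $\hat H_\mu$ a nonzero Laurent polynomial. Solving $\Phi^\mu+\Phi^{-\mu}=H_\mu$ on a small circle in the $\xi$-plane gives

$$
\max(k_\mu,0)=|\langle\mu,\gamma(s_j)\rangle|.
$$

Thus $k_{m'}=\rho_j$ and $k_m\le0$.

*The large component.* Branch points are zeroes of $H_{m'}-2$, so those at this scale converge to zeroes of $\hat H_{m'}$ in $\mathbf C^*$. Outside small discs about these zeroes, the cover splits, and on our sheet $\Phi^{m'}=\epsilon^{-\rho_j}(\hat H_{m'}+o(1))$. The zeroes of $\hat H_{m'}$ have even order, because those of $H_{m'}+2$ do.

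*The bounded component.* Both $\Phi^m$ and $\Phi^{-m}$ are locally bounded on $\mathbf C^*$ as $\epsilon\to0$. Let $\phi$ be any subsequential limit of $\Phi^m$ on our sheet. Since $\phi+\phi^{-1}=\lim H_m$ is a Laurent polynomial, $\phi$ and $\phi^{-1}$ extend over the zeroes of $\hat H_{m'}$ and have polynomial growth. So $\phi$ is a monomial, and its winding number shows that $\phi=\lambda\xi^{d_j}$. Consequently

$$
H_m-2\ \longrightarrow\ \frac{(\lambda\xi^{d_j}-1)^2}{\lambda\xi^{d_j}}.\tag{4.8}
$$

The branch points at this scale therefore converge to roots of $\lambda\xi^{d_j}=1$, with at most two approaching each root.

Now consider the disc about a zero of $\hat H_{m'}$ of order $2\nu$. The winding vector of $\Phi$ around its boundary is $2\nu u_j\neq0$, so it contains a branch point. It contains an even number of them, because the cover splits on its boundary. By (4.8), it contains exactly two.

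Let $n_j$ be the sum of the $\nu$'s at this scale. Just outside the scale, the cover splits again, the winding vector is $w_j=w_{j-1}+2n_ju_j$, and $\gamma(s_j)$ is unchanged. The jump in $\gamma'$ is parallel to $\gamma$, so (4.6) persists. This completes the induction.

It remains to check that the path is admissible. From $\rho_{j+1}u_{j+1}=\rho_ju_j+(s_{j+1}-s_j)w_j$, we get

$$
s_{j+1}-s_j=\kappa\,\frac{\det(u_j,u_{j+1})}{d_jd_{j+1}}.\tag{4.9}
$$

By (4.6), the direction of $\gamma$ turns counterclockwise, starting from $-a$. By (4.7), $\gamma'$ turns clockwise at each step. The angle from $\gamma$ to $\gamma'$ stays in $(0,\pi)$, and decreases from $\pi$ at $s=-\infty$ to $0$ at $s=+\infty$.

So $\gamma'$ turns through less than $\pi$ in total. Its final value is $\pm b$ by (4.3), and must therefore be $b$. The intermediate $w_j$ lie strictly between $a$ and $b$ in direction. The $u_j$ lie strictly between $-a$ and $b$, and have increasing slopes. These are the conditions for an admissible path.

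### 4.5. Equations For Short Cuts

We next find the equations obeyed by the pairs. Write the $k$-th pair of branch points as $c_k(1\pm2S_k^{1/2})$, for $k=0,\dots,g$, and join them by a straight cut $I_k$. We assume that the ratios $c_k/c_l$ stay a fixed distance from $1$, and that $\delta=\max_k|S_k|^{1/2}$ is small. Let $2U_k$ be the winding vector around $I_k$, with $U_k\in L$ and $2\sum_k U_k=b-a$.

Let $\zeta_k(x)$ be the larger root of

$$
\zeta+S_k/\zeta=1-x/c_k.
$$

It is holomorphic and nonzero off $I_k$. On the two sides of $I_k$, it equals $S_k^{1/2}e^{\pm i\varphi}$, with $0\le\varphi\le\pi$. On our sheet, any solution has the form

$$
\Phi=K\,x^a\prod_k\zeta_k^{2U_k}\;e^{h},\tag{4.10}
$$

where $h$ is holomorphic on the cut sphere, with values in $L\otimes\mathbf C$.

We first impose only that the product $\Phi_+\Phi_-$ of the boundary values be constant on each cut, and that $\Phi x^{-a}\to K$ at $x=0$. We claim that this determines $h$.

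For uniqueness, take the difference of two such functions $h$. Its differential extends, with a change of sign on the second sheet, to a holomorphic differential on the double cover. This differential has zero periods around all the cuts, and so it vanishes.

For existence, set

$$
h={\rm const}+\sum_kh_k,\qquad h_k=\sum_{n\ge1}h_{kn}\big(S_k^{1/2}/\zeta_k\big)^n,\qquad\|h\|=\sum_{k,n}|h_{kn}|.
$$

The condition on $I_k$ says that $-h_{kn}$ is the coefficient of $\cos n\varphi$ in

$$
G_k=a\log x+\sum_{l\ne k}\big(2U_l\log\zeta_l+h_l\big).
$$

The function $G_k$ is holomorphic on a disc $|1-x/c_k|<R$ of fixed radius, and varies there by $O(1+\|h\|)$. By Cauchy's estimate, its $n$-th coefficient is at most $({\rm const}\cdot\delta)^n(1+\|h\|)$. The condition is thus a fixed point equation for an affine map, whose constant term and linear part both have norm $O(\delta)$. It has a solution with $h=O(\delta)$, locally holomorphic in the $c_k$ and $S_k$.

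On $I_k$, we now have

$$
\Phi_\pm=B_k\exp\Big(\pm i\big(2\varphi\,U_k+\sum_nh_{kn}\sin n\varphi\big)\Big)
$$

for a constant $B_k$. So $\Phi_+\Phi_-=B_k^2$, and $\Phi=B_k$ at both endpoints. Therefore (4.10) continues to a solution of (4.3) if and only if every $B_k$ equals $1$. Evaluating (4.10) at an endpoint, these equations read

$$
K\,c_k^{\,a}\,S_k^{\,U_k}\prod_{l\ne k}\Big(1-\frac{c_k}{c_l}\Big)^{2U_l}\,e^{O(\delta)}=1,\qquad k=0,\dots,g.\tag{4.11}
$$

### 4.6. Counting The Solutions

Start with any admissible path, and put $\rho_j=\kappa/d_j$. Define $s_1$ by $\gamma_0+s_1a=\rho_1u_1$, which is possible because both $\gamma_0$ and $\rho_1u_1$ have determinant $\kappa$ with $a$. Define the other $s_j$ by (4.9). They increase, by convexity, and the resulting piecewise linear function $\gamma$ obeys $\gamma(s_j)=\rho_ju_j$.

Assign to the $j$-th edge a set $J_j$ of cuts, with positive integers $\nu_k$ summing to $n_j$. For $k\in J_j$, put

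$$
U_k=\nu_ku_j,\qquad c_k=\epsilon^{-s_j}\hat c_k,\qquad S_k=\epsilon^{\rho_j/\nu_k}\hat S_k.
$$

The power of $1/\epsilon$ in (4.11) is $\gamma(s_j)-\rho_ju_j=0$. As $\epsilon\to0$, the equations converge to

$$
\hat c_k^{\,w_{j-1}}\prod_{i<j}\prod_{l\in J_i}\hat c_l^{\,-2U_l}\ \Big[\hat S_k^{\,\nu_k}\prod_{l\in J_j,\ l\neq k}\big(1-\hat c_k/\hat c_l\big)^{2\nu_l}\Big]^{u_j}=1.\tag{4.12}
$$

The convergence is locally uniform where the variables are nonzero and the $\hat c_k$ in each $J_j$ are distinct.

This system is triangular. Applying the character $m=\det(u_j,\cdot)$ removes the bracket. It shows that the $\hat c_k$ with $k\in J_j$ are distinct $d_j$-th roots of one nonzero number, fixed by the earlier edges. Applying $m'$ then fixes a nonzero value of $\hat S_k^{\nu_k}$.

The Jacobian is triangular with nonzero diagonal entries. So each solution of (4.12) continues to exactly one nearby solution of (4.11).

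Every solution arises in this way. Section 4.4 supplies the path and the $\nu_k$, and shows that the $\hat c_k$ have nonzero limits, distinct within each $J_j$. The $m'$ component of (4.11) then shows that the $\hat S_k$ have nonzero limits too. All these data are determined by the solution, up to relabeling the cuts, so nothing is counted twice.

For the $j$-th edge, we must therefore distribute $n_j$ among $d_j$ roots. An empty root has weight $1$. A root that receives $\nu>0$ gives one cut and $\nu$ choices of $\hat S$. Counting cuts with $z$, the generating function for one root is

$$
1+z\sum_{\nu\ge1}\nu\,t^\nu=1+\frac{zt}{(1-t)^2}.
$$

There are $g+1$ cuts in all. This proves (B) and the first part of (C).

Finally, (4.10) gives $K'/K=\prod_kc_k^{-2U_k}(1+o(1))$. By (4.4),

$$
\log|\eta_1|=-\log(1/\epsilon)\sum_js_jn_j\det(e_1,u_j)+O(1).
$$

Sum by parts, using $\det(e_1,a)=\det(e_1,b)=N$, and insert (4.9). Dividing by $\log|\eta_3|=\kappa\log(1/\epsilon)$ gives (4.2), and completes the proof.

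*A Comment*

The argument is a tropical correspondence in the spirit of [15], and the trajectories $\gamma$ are broken lines in the sense of mirror symmetry. The function in (1.1) has the form of the classical wall function in Bousseau's scattering diagram for the once-punctured torus [16]. We expect that the equality of the path sums for $L$ and its reflection also follows from the consistency of that diagram, and we do not claim that combinatorial identity as new. The new statement is that the sum counts the points of (2.3).

## 5. Comparison To Gauge Theory And Geometry

### 5.1. Wilson Lines And Gaugino Condensation

As $\epsilon\to0$, the fivebrane approaches a ladder. Its two rails are $(\pm\gamma(s)/2,\,s/2)$, with charges $(\pm w_j/2,\,1/2)$. Its $j$-th rung has charge $n_ju_j$.

Read as the graph of section 2.1, this rung is an $A_{n_j-1}$ singularity along a lens space. The order of the fundamental group of the lens space is the determinant of $u_j$ with the two rail charges, which is $d_j$. Each factor of (1.1) thus refers to an $SU(n_j)$ gauge theory on a lens space of order $d_j$.

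The straight path is $X_1/\Gamma$, with gauge group $SU(n)$ on $\mathbf S^3/\mathbf Z_d$ and $nd=N$. The $\hat c_k$ are, up to a common factor, the eigenvalues of a Wilson line that leaves unbroken $\prod_k SU(\nu_k)\times U(1)^g$. The equation for $S_k$ becomes

$$
S_k^{\nu_k}\ \propto\ \eta_3^{-1/d}\prod_{l\neq k}\big(1-\hat c_k/\hat c_l\big)^{-2\nu_l}.\tag{5.1}
$$

Here $\eta_3^{-1/d}$ is the amplitude for a membrane instanton on the lens space. So (5.1) has the form of the equation for the gaugino condensate of $SU(\nu_k)$, with threshold factors like those in [17]. Its $\nu_k$ solutions are the vacua expected from chiral symmetry breaking.

### 5.2. The Counting Puzzle

Take $\Gamma=\mathbf Z_p\times\mathbf Z_q$. In the coordinates $(p\theta_1,q\theta_2)$, we have $L=\mathbf Z^2$, $a=(-p,q)$ and $b=(p,q)$. The straight path contributes

$$
\sum_s\binom qs\binom{p+s-1}{2s-1}z^s.\tag{5.2}
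$$

For coprime $p$ and $q$, exactly one of the $q$ rotations of a set of eigenvalues has determinant one. So (5.2) is $q$ times the sum of $\prod_k (z\nu_k)$ over the $SU(p)$ Wilson lines listed in [4].

The expression (5.2) is not symmetric in $p$ and $q$. Thus the poles of $\eta_3$ at $X_1/\Gamma$ do not balance its zeroes at $X_2/\Gamma$, which is Friedmann's puzzle. By (B) and (C), the bent paths make up the difference exactly, for all $p$, $q$ and $g$. Here are the first examples.

| $(p,q)$ | straight path | bent paths | total |
|---|---|---|---|
| $(2,3)$ | $6z+3z^2$ | $z^2$ | $6z+4z^2$ |
| $(3,2)$ | $6z+4z^2$ | none | $6z+4z^2$ |
| $(3,4)$ | $12z+24z^2+4z^3$ | $5z^2+5z^2+2z^3$ | $12z+34z^2+6z^3$ |
| $(4,3)$ | $12z+30z^2+6z^3$ | $4z^2$ | $12z+34z^2+6z^3$ |

In the first and last rows, the only possible corner is $(0,1)$. In the third row, a path may bend at $(-1,2)$, at $(1,2)$, or at both.

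We also learn which values of $g$ occur. Each $u_j$ has first coordinate at least $1$, so $g+1\le\sum_j n_j\le p$. By reflection, $g+1\le q$. In view of (5.2), $\mathcal N_g$ is nonempty exactly when $0\le g<\min(p,q)$.

*A Check From Theta Functions*

For $(p,q)=(2,3)$, we have $\mathcal N_1=Y_1(6)$ and $\alpha_3=\alpha_1+\alpha_2$. Equation (3.4) gives the following orders at the four cusps.

| $(\alpha_1,\alpha_2)$ | width | orders of $(\eta_1,\eta_2,\eta_3)$ | limit |
|---|---|---|---|
| $(0,\frac12)$ | 2 | $(0,3,-3)$ | $X_1/\Gamma$, with $SU(2)\to U(1)$ |
| $(\frac13,0)$ | 3 | $(-4,0,4)$ | $X_2/\Gamma$, with $SU(3)\to SU(2)\times U(1)$ |
| $(\frac13,\frac12)$ | 6 | $(4,-3,-1)$ | the bent path |
| $(0,0)$ | 1 | $(0,0,0)$ | a nodal curve, meeting $\mathcal N_0$ |

The poles of $\eta_3$ have orders $3$ and $1$, as predicted.

For $(3,4)$, we have $\mathcal N_1=Y_1(6)\sqcup Y_1(12)$. Equation (3.4) gives poles of $\eta_3$ of orders $6,2$ on the first curve and $8,8,5,5$ on the second. They add up to $34$, in agreement with (1.1).

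### 5.3. The Manifolds $M_{m,n}$

Some bent paths can be compared with known metrics. For coprime positive $m,n$, it is proved in [7] that there is a complete asymptotically conical $G_2$ manifold $M_{m,n}$ that retracts onto $SU(2)^2/U(1)$. The circle is embedded as $(\zeta^n,\zeta^{-m})$. The link at infinity is the quotient of $SU(2)^2$ by the subgroup generated by $\zeta=e^{i\pi/(m+n)}$.

Identify $SU(2)^2$ with $Y$ by the coordinates $(g_1g_2^{-1},g_3g_2^{-1})$. The generator becomes $(-1,\zeta^m,1)$, so

$$
L=\mathbf Z^2+\mathbf Z\Big(\frac12,\frac{m}{2(m+n)}\Big),\qquad N=2(m+n).
$$

The periods of the $G_2$ three-form are constrained by topology. The volume forms of the two $SU(2)$ factors transgress to $n^2$ and $m^2$ times the same generator of $H^4(BU(1))$. A closed three-form on $M_{m,n}$ therefore has periods on $D_1$ and $D_3$ proportional to $(m^2,-n^2)$.

On the fivebrane side, there is an admissible path with a single corner at $w_1=(0,\,n/(m+n))$. It has

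$$
u_{1,2}=\Big(\frac12,\mp\frac{m}{2(m+n)}\Big),\qquad n_1=n_2=1,\qquad d_1=d_2=n,\qquad\det(u_1,u_2)=m.
$$

It describes a space with no singularity and one photon, as it should, since $b_2(M_{m,n})=1$. Moreover $N-\det(e_1,w_1)=2m$, so (4.2) gives

$$
\frac{\log|\eta_1|}{\log|\eta_3|}\ \longrightarrow\ -\frac{m^2}{n^2}.\tag{5.3}
$$

This agrees with the geometry for every $m$ and $n$.

For a general admissible path, the duality predicts a $G_2$ space asymptotic to the cone over $Y/\Gamma$, with the singularities described in section 5.1 and the period ratio (4.2). These spaces should be related to the circle bundles of [8]. We have not constructed their metrics.

### 5.4. What Remains

We have not treated nonabelian $\Gamma$. Nor have we classified, for $g\ge2$, the ends of a branch at which $\eta_3$ has a finite nonzero limit. These ends do not affect the count.

The restriction to two factors in section 4 cannot simply be dropped. Let $\Lambda$ be generated by the vectors $(v_A-v_B)/4$, so that $\Gamma\cong\mathbf Z_4\times\mathbf Z_4$ acts on all three factors. Condition (2.3) then says that $4P_A$ is linearly equivalent to $P_0+P_1+P_2+P_3$ for each $A$.

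This holds on any smooth plane quartic $\ell_0\ell_1\ell_2\ell_3=\ell^4$, where the $\ell$'s are linear forms and $P_A$ is the point $\ell=\ell_A=0$. Such quartics have two moduli. So for this group, $\mathcal N_3$ has a branch of dimension at least two, and the quantum parameter space is no longer a curve.
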